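# Direct Connection between the Quantum $\mathrm R_{\rm II}$ Chain and the Quantum Nonautonomous Discrete Modified KdV Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Miura transformation between the $\mathrm R_{\rm II}$ chain and the nonautonomous discrete modified KdV (nd-mKdV) lattice is extended to an arbitrary skew field and then quantized. A Favard-type theorem shows that the recurrence coefficients of symmetric $\mathrm R_{\rm II}$ polynomials obey the Faddeev–Volkov commutation relations exactly when the linear functional obeys one quadratic identity. As a consequence, quantum Hankel determinants give the general solution of the quantum nd-mKdV lattice. Semi-infinite, two-sided and finite lattices are treated.

## 1 Introduction

Many discrete integrable systems become linear when written in terms of the moments of a family of orthogonal functions. A spectral transformation multiplies the linear functional by a simple factor, and determinants of moments recover the nonlinear variables. For the $\mathrm R_{\rm II}$ polynomials of Ismail and Masson [11], this procedure gives the $\mathrm R_{\rm II}$ chain of Spiridonov and Zhedanov [14]. Maeda and Tsujimoto [13] applied it to symmetric $\mathrm R_{\rm II}$ polynomials. They obtained the nd-mKdV lattice, a Miura transformation to the $\mathrm R_{\rm II}$ chain, and particular solutions in Hankel determinants.

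The discrete mKdV lattice also has a quantum version, the quantum Hirota equation of Faddeev and Volkov [7]. Its initial data satisfy

$$y_{n+1}y_n=\omega\,y_ny_{n+1},\qquad y_iy_j=y_jy_i\quad(|i-j|\ge2),\tag{1.1}$$

where $\omega$ is a nonzero constant. We call a sequence of nonzero elements satisfying (1.1) a *Weyl chain*. The evolution operator, the Lax pair and the preservation of (1.1) are known [1, 7]. To our knowledge, a determinant formula for the evolved operators is not. The closest result is that of Di Francesco and Kedem [2], who solved the quantum $Q$-system by quantum determinants. In the language of [13], that system corresponds to the discrete Toda lattice with zero shift and all poles at infinity.

Here we quantize the construction of [13] with both of its parameter sequences. We show that the recurrence coefficients form a Weyl chain if and only if the functional satisfies

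$$\mathcal L[x\rho]\,\mathcal L[\rho]=\omega\,\mathcal L[\rho]\,\mathcal L[x\rho]\tag{1.2}$$

for all admissible rational functions $\rho$. This condition contains no lattice parameter, and spectral transformations preserve it. It leads to a closed solution of the quantum initial value problem for every $\omega\ne0$, roots of unity included. At $\omega=1$ we recover the formulas of [13], together with the fact that they give the general solution.

In Section 2, we derive both lattices and the Miura transformation over a skew field. In Section 3, we impose (1.2), prove the Favard-type theorem and solve the quantum lattices. Section 4 lists some remaining questions.

## 2 Derivation of the nd-mKdV lattice and the $\mathrm R_{\rm II}$ chain over a skew field

### 2.1 $\mathrm R_{\rm II}$ polynomials and their three-term relations

Let $\mathbb D$ be a skew field whose centre contains $\mathbb C$. The variable $x$ is central. Fix nonzero complex numbers $\gamma_j$ and $s^{(t)}$, $j,t\ge0$, with $s^{(t)}\neq\gamma_j$ for all $j,t$. Repetitions within either sequence are allowed. Put

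$$\Gamma_l=\prod_{j=0}^{l-1}(x+\gamma_j),\qquad V_l=\{p/\Gamma_l:\ p\in\mathbb C[x],\ \deg p<l\},\qquad V=\bigcup_lV_l .$$

Let $\mathcal L\colon V\to\mathbb D$ be $\mathbb C$-linear, and set $\mathcal L[d\rho]=d\,\mathcal L[\rho]$ for $d\in\mathbb D$.

We call the numbers $0$, $s^{(t)}$ and $\gamma_j$ *nodes*. A *weight* is a function $w=p/\Gamma_l$, where $p$ is a product of at most $l$ factors $x+a$ with $a$ a node. Its *level* is $n=l-\deg p$, and its moments are $\mu_i[w]=\mathcal L[x^iw]$, $0\le i<n$. We say that $\mathcal L$ is *regular* if the matrix

$$H_m[w]=(\mu_{i+j}[w])_{0\le i,j<m}$$

is invertible for every $m$ and every weight of level at least $2m-1$. In this section $\mathcal L$ is regular.

Let $w$ have level $n=2m+\varepsilon$, $\varepsilon\in\{0,1\}$. There is a unique monic polynomial $\varphi[w]$ of degree $m$ with

$$\mathcal L\big[x^{j+\varepsilon}\varphi[w]\,w\big]=0,\qquad0\le j<m.\tag{2.1}$$

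The corresponding symmetric polynomial is $\varsigma[w](x)=x^\varepsilon\varphi[w](x^2)$. We have

$$\varphi[w](-a)\ne0\qquad\text{for every node }a.\tag{2.2}$$

Indeed, if $\varphi[w]=(x+a)P$, the coefficients of $P$ form a left null vector of $H_m[x^\varepsilon(x+a)w]$.

Let $c(w)$ be the first nonzero Taylor coefficient of $w$ at $0$. Define the potential

$$U[w]=\begin{cases}(-1)^m\varphi[w](0),&n=2m,\\ (-1)^m\mathcal L\big[\varphi[w]\,w\big]/c(w),&n=2m+1.\end{cases}\tag{2.3}$$

It is nonzero, by (2.2) for even $n$ and by the invertibility of $H_{m+1}[w]$ for odd $n$.

To a weight $w$ of level $n\geq1$ we attach a left vector space $\mathcal P[w]$ of polynomials $P$ of degree at most $m=\lceil n/2\rceil$, and a linear form $\kappa$ on it.

- For $n=2m-1$, require $\mathcal L[x^jPw]=0$ for $0\le j\le m-2$, and put $\kappa(P)=(-1)^mP(0)$.
- For $n=2m$, require $\mathcal L[x^jPw]=0$ for $1\le j\le m-1$, and put $\kappa(P)=(-1)^m\mathcal L[Pw]/c(w)$.

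An element of $\mathcal P[w]$ is determined by $\kappa(P)$ and its coefficient of $x^m$. This follows from the invertibility of $H_{m-1}[xw]$ in the first case and of $H_m[w]$ in the second.

Now let $W$ have level $n+1\ge2$, and let $a,b$ be nonzero nodes. Write

$$W_a=(x+a)W,\qquad W_{ab}=(x+a)(x+b)W,\qquad v=U[W]\,U[W_{ab}]^{-1}.$$

Let $\varepsilon$ be the parity of $n$. By (2.1), the monic polynomials

$$\varphi[W],\qquad x^\varepsilon\varphi[W_a],\qquad(x+b)\varphi[W_{ab}]$$

of degree $\lceil n/2\rceil$ belong to $\mathcal P[W_a]$. Since $c(W_a)=a\,c(W)$ and $c(W_{ab})=b\,c(W_a)$, the form $\kappa$ takes the values $U[W]$, $0$ and $-bU[W_{ab}]$ on them. Therefore

$$\varsigma[W]=(1+v/b)\,x\varsigma[W_a]-(v/b)(x^2+b)\,\varsigma[W_{ab}].\tag{2.4}$$

Here $1+v/b\ne0$, since otherwise $\varphi[W](-b)=0$. Exchanging $a$ and $b$ and subtracting gives

$$(1+v/b)\,\varsigma[W_a]=(1+v/a)\,\varsigma[W_b]+(b^{-1}-a^{-1})\,v\,x\varsigma[W_{ab}].$$

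For $n\ge2$ this is a linear relation among three elements of $\mathcal P[W_{ab}]$, on which $\kappa$ equals $U[W_a]$, $U[W_b]$ and $0$. Hence

$$(1+v/b)\,U[W_a]=(1+v/a)\,U[W_b].\tag{2.5}$$

This also holds for $n=1$, where $v=\mu_1[W]\mu_0[W]^{-1}$ and $U[W_a]=(1+v/a)\mu_0[W]/c(W)$.

### 2.2 Symmetric $\mathrm R_{\rm II}$ polynomials and the nd-mKdV lattice

Following [13], we introduce two discrete times $k,t\ge0$ through the weights

$$w^{k,t}_n=\frac{x^k\prod_{j=0}^{t-1}(x+s^{(j)})}{\Gamma_{k+t+n}} .$$

Put $\varsigma^{k,t}_n=\varsigma[w_n^{k,t}]$, $U^{k,t}_n=U[w_n^{k,t}]$ and $\varphi^{k,t}_n=\varphi[w_{2n}^{k,t}]$. Since $xw^{k,t}_{n+1}=w^{k+1,t}_n$, we have $\varsigma^{k,t}_{2n+i}(x)=x^i\varphi_n^{k+i,t}(x^2)$ for $i=0,1$.

When $k,t$ are fixed, we omit them, write $s=s^{(t)}$ and $g_n=\gamma_{k+t+n}$, and denote the shift $t\mapsto t+1$ by a prime. Define $y_0=U_1$, $v_0=0$, $f_0=1$ and, for $n\ge1$,

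$$y_n=U_{n+1}U_{n-1}^{-1},\qquad v_n=U_{n+1}(U'_{n-1})^{-1},\qquad f_n=(1+v_n/s)(1+v_n/g_n)^{-1}.\tag{2.6}$$

Apply (2.4) to $W=w_{n+1}$ with $(a,b)=(g_n,g_{n-1})$, $(g_n,s)$ and $(s,g_n)$ in turn:

$$\varsigma_{n+1}=(1+y_n/g_{n-1})\,x\varsigma_n-(y_n/g_{n-1})(x^2+g_{n-1})\,\varsigma_{n-1},\tag{2.7a}$$

$$\varsigma_{n+1}=(1+v_n/s)\,x\varsigma_n-(v_n/s)(x^2+s)\,\varsigma'_{n-1},\tag{2.7b}$$

$$\varsigma_{n+1}=(1+v_n/g_n)\,x\varsigma'_n-(v_n/g_n)(x^2+g_n)\,\varsigma'_{n-1}.\tag{2.7c}$$

Thus the $y_n$, $n\geq1$, are the recurrence coefficients of the symmetric polynomials, while $y_0$ normalizes the functional. Eliminating $\varsigma'_{n-1}$ or $\varsigma_{n+1}$ from the last two relations gives the spectral transformations

$$(g_n+v_n)(x^2+s)\,\varsigma'_n=(g_n-s)\,x\varsigma_{n+1}+(s+v_n)(x^2+g_n)\,\varsigma_n,\tag{2.8a}$$

$$g_n(s+v_n)\,\varsigma_n=s(g_n+v_n)\,\varsigma'_n+(g_n-s)\,v_n\,x\varsigma'_{n-1}.\tag{2.8b}$$

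Both also hold for $n=0$. Relation (2.5) becomes $U_n'=f_nU_n$, so that

$$y_n=v_nf_{n-1},\qquad y'_n=f_{n+1}v_n,\qquad n\ge1.\tag{2.9}$$

Comparing the two expressions for $y_n^{k,t}$, we arrive at

$$v^{k,t}_n\,\frac{1+v^{k,t}_{n-1}/s^{(t)}}{1+v^{k,t}_{n-1}/\gamma_{k+t+n-1}}=\frac{1+v^{k,t-1}_{n+1}/s^{(t-1)}}{1+v^{k,t-1}_{n+1}/\gamma_{k+t+n}}\,v^{k,t-1}_n,\qquad v_0^{k,t}=0.\tag{2.10}$$

In each fraction the numerator and denominator commute. Equation (2.10) is the semi-infinite nd-mKdV lattice with its factors in a definite order.

### 2.3 The $\mathrm R_{\rm II}$ chain and the Miura transformation

Use (2.8a) to eliminate $x\varsigma_{n+1}$ from (2.7b) at index $n+1$. Likewise, use (2.7c) at index $n-1$ to eliminate $x\varsigma'_{n-1}$ from (2.8b). After comparing leading coefficients, we get

$$(1+Q_n)(x^2+s)\varsigma'_n=\varsigma_{n+2}+Q_n(x^2+g_n)\varsigma_n,\qquad(1+E_n)\varsigma_n=\varsigma'_n+E_n(x^2+g_{n-1})\varsigma'_{n-2},$$

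where $E_0=E_1=0$ and

$$Q_n=\frac{s}{g_n-s}\Big(1+\frac{v_{n+1}}s\Big)\Big(1+\frac{v_n}s\Big),\qquad E_n=\frac{g_n-s}{s}\,\frac{v_n}{g_n+v_n}\,\frac{v_{n-1}}{g_{n-1}+v_{n-1}}.$$

Set $e_0=0$ and

$$q_n=\frac{v_{2n+1}f_{2n}}{g_{2n}},\qquad e_n=\frac{v_{2n}f_{2n-1}}{g_{2n-1}},\qquad\tilde q_n=Q_{2n},\qquad\tilde e_n=E_{2n}.\tag{2.11}$$

The relations of even index then read

$$\begin{aligned}(1+\tilde q_n)(x+s)\varphi'_n&=\varphi_{n+1}+\tilde q_n(x+g_{2n})\varphi_n,\\(1+\tilde e_n)\varphi_n&=\varphi'_n+\tilde e_n(x+g_{2n-1})\varphi'_{n-1}.\end{aligned}\tag{2.12}$$

By (2.7a) and (2.9), the same relations hold with $(s,\tilde q,\tilde e,\varphi')$ replaced by $(0,q,e,\varphi^{k+1,t})$.

Evaluate (2.12) at $-g_{2n}$ and $-g_{2n-1}$, respectively, and use (2.2). This shows that $1+\tilde q_n$ and $1+\tilde e_n$ are nonzero and are determined by the polynomials. The same is true of $1+q_n$ and $1+e_n$. In particular, the relations of odd index give $\tilde q_n^{k,t}=Q^{k-1,t}_{2n+1}$ and $\tilde e_n^{k,t}=E^{k-1,t}_{2n+1}$ for $k\ge1$.

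Eliminating $\varphi'$ from (2.12) gives the $\mathrm R_{\rm II}$ recurrence

$$\varphi_{n+1}=\big((1+\beta_n)x-\alpha_n\big)\varphi_n-\beta_n(x+g_{2n-2})(x+g_{2n-1})\varphi_{n-1},\qquad\beta_0=0,$$

and eliminating $\varphi$ gives the same recurrence at time $t+1$. With

$$A_0=0,\qquad A_n=(1+\tilde q_n)\tilde e_n(1+\tilde q_{n-1})^{-1},\qquad B_n=(1+\tilde e_{n+1})\tilde q_n(1+\tilde e_n)^{-1},$$

the coefficients are

$$\begin{aligned}\alpha_n&=g_{2n}\tilde q_n+g_{2n-1}A_n-s(1+\tilde q_n)(1+\tilde e_n),&\beta_n&=A_n\tilde q_{n-1},\\ \alpha'_n&=g_{2n}B_n+g_{2n+1}\tilde e_{n+1}-s(1+\tilde e_{n+1})(1+\tilde q_n),&\beta'_n&=B_n\tilde e_n.\end{aligned}\tag{2.13}$$

The $k$-direction gives the same formulas with $s=0$ and without tildes.

The coefficients $\alpha_n,\beta_n$ are unique. Indeed, the difference of two such recurrences makes $\ell(x)\varphi_n$ divisible by $(x+g_{2n-2})(x+g_{2n-1})$, with $\deg\ell\le1$, and (2.2) forces $\ell=0$. Hence the four expressions for $\alpha_n^{k,t}$ agree, as do those for $\beta_n^{k,t}$. These equalities are the $\mathrm R_{\rm II}$ chain over $\mathbb D$. We have proved the following.

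**Theorem 1.** *For every regular functional with values in a skew field, the variables $v_n^{k,t}$ solve the nd-mKdV lattice (2.10). The Miura transformation (2.11) takes them to a solution of the $\mathrm R_{\rm II}$ chain (2.13) in both time directions.*

## 3 Derivation of the quantum lattices and their solutions

Fix $\omega\in\mathbb C^\times$. We call $\mathcal L$ *$\omega$-commutative* if (1.2) holds whenever $\rho,x\rho\in V$. Regularity is now assumed only where stated.

### 3.1 The moment algebra and quantum Hankel determinants

Let $\mathcal L$ be $\omega$-commutative and let $w$ have level $l$. Taking $\rho=x^iw$ and $\rho=(x^i+x^j)w$ shows that the moments $\mu_i=\mu_i[w]$ satisfy

$$\mu_{i+1}\mu_i=\omega\mu_i\mu_{i+1},\qquad\mu_{i+1}\mu_j+\mu_{j+1}\mu_i=\omega(\mu_i\mu_{j+1}+\mu_j\mu_{i+1}),\qquad0\le i,j\le l-2.\tag{3.1}$$

Conversely, these relations for all weights $1/\Gamma_l$ imply (1.2). They are Drinfeld's relations for one half of the quantum loop algebra of $\mathfrak{sl}_2$; see [2].

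Let $\mathcal A_l$ be the algebra with generators $\mu_0,\dots,\mu_{l-1}$ and relations (3.1). On polynomials of degree less than $l$ in each variable, define a linear map by

$$\langle x_1^{i_1}\cdots x_m^{i_m}\rangle=\mu_{i_1}\cdots\mu_{i_m}.$$

The relations of $\mathcal A_l$ in degree $m$ are spanned by

$$\big\langle(x_r-\omega x_{r+1})S\big\rangle=0,\qquad S\text{ symmetric in }x_r,x_{r+1}.\tag{3.2}$$

For $\delta\in\{0,1\}$ and $2m-1+\delta\le l$, define the quantum Hankel determinant as in [2]:

$$\tau^{(\delta)}_m=\Big\langle\prod_{i=1}^mx_i^{m-i+\delta}\prod_{i<j}(x_i-\omega x_j)\Big\rangle,\qquad\tau_0^{(\delta)}=1.\tag{3.3}$$

For example, $\tau_2^{(0)}=\mu_2\mu_0-\omega\mu_1^2$. At $\omega=1$, (3.3) equals $\det(\mu_{i+j+\delta})_{0\le i,j<m}$. We write $\tau_m[w]$ for the value of $\tau_m^{(0)}$ at $\mu_i=\mu_i[w]$. The value of $\tau_m^{(1)}$ is then $\tau_m[xw]$.

We first find a basis of $\mathcal A_l$. For the moment let $\omega$ be an indeterminate, and work over $\mathbb C[\omega^{\pm1}]$. The *content* of a word is the vector of multiplicities of its letters. Order contents lexicographically, starting with the multiplicity of $\mu_{l-1}$. For $i>j$, (3.1) rewrites $\mu_i\mu_j$ as $\omega\mu_j\mu_i$ plus words whose indices lie strictly between $j$ and $i$. Thus every word equals a power of $\omega$ times its nondecreasing rearrangement, plus nondecreasing words of smaller content.

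To prove independence, we use the shuffle map of Feigin and Odesskii [8],

$$\pi\langle F\rangle=\sum_{\sigma\in S_m}\sigma\Big(F\prod_{i<j}\frac{x_j-\omega x_i}{x_j-x_i}\Big).$$

It is well defined, because for $F$ as in (3.2) the expression in parentheses is antisymmetric in $x_r,x_{r+1}$. At $\omega=1$, it sends the nondecreasing words of length $m$ to nonzero multiples of distinct monomial symmetric polynomials. Their images are therefore independent over $\mathbb C[\omega^{\pm1}]$. It follows that the nondecreasing words form a basis and that $\pi$ is injective in each degree.

Next we commute a moment past a determinant. The Vandermonde identity gives $\pi(\tau_m^{(\delta)})=\pm\prod_ix_i^\delta\prod_{i\ne j}(x_i-\omega x_j)$. Hence, in $m+1$ variables,

$$\pi(\mu_p\tau_m^{(\delta)})=C\sum_j\frac{x_j^{p-\delta}}{\prod_{i\ne j}(x_j-x_i)(x_j-\omega x_i)},\qquad\pi(\tau_m^{(\delta)}\mu_p)=C\sum_j\frac{x_j^{p-\delta}}{\prod_{i\ne j}(x_j-x_i)(\omega x_j-x_i)},$$

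with the same factor $C=\pm\prod_ix_i^\delta\prod_{i\ne j}(x_i-\omega x_j)$. Consider the function

$$\frac{(1-\omega)\,z^{p-\delta+1}}{\prod_{i=1}^{m+1}(z-x_i)(z-\omega x_i)}.$$

Its residues at the points $x_j$ add up to the first sum. Its residues at the points $\omega x_j$ add up to $-\omega^{p-\delta+1-m}$ times the second. There is no residue at $0$ or $\infty$ when $0\le p-\delta+1\le2m$. By the injectivity of $\pi$,

$$\mu_p\,\tau_m^{(\delta)}=\omega^{p-\delta+1-m}\,\tau^{(\delta)}_m\mu_p,\qquad\delta-1\le p\le2m-1+\delta,\quad 0\le p<l.\tag{3.4}$$

Both the basis and (3.4) survive specialization of $\omega$ to any nonzero complex number. We now return to that setting.

The polynomials have a formula of Heine type. By (3.2), the bracket

$$[h_1,\dots,h_r]=\Big\langle\prod_ih_i(x_i)\prod_{i<j}(x_i-\omega x_j)\Big\rangle$$

vanishes when two adjacent arguments coincide, so it is alternating. For $w$ of level at least $2m$, evaluate

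$$P_m(x)=\Big\langle\prod_{i=1}^mx_i^{m-i}(x_i-\omega x)\prod_{i<j}(x_i-\omega x_j)\Big\rangle$$

at the moments of $w$. Its leading coefficient is $(-\omega)^m\tau_m[w]$, and its constant term is $\tau_m[xw]$. Moreover,

$$\mathcal L[x^jP_mw]=[x^{m-1},\dots,x,1,x^j].$$

This is zero for $j<m$. It equals $(-1)^m\tau_{m+1}[w]$ for $j=m$, if the level exceeds $2m$.

Suppose that $H_m[w]$ is invertible and $\tau_m[w]\ne0$. Then $(-\omega)^{-m}\tau_m[w]^{-1}P_m$ is the monic orthogonal polynomial of degree $m$ for $w$. If the level exceeds $2m$, the Schur complement of $H_m[w]$ in $H_{m+1}[w]$ is therefore $\omega^{-m}\tau_m[w]^{-1}\tau_{m+1}[w]$. By induction,

$$H_1[w],\dots,H_m[w]\text{ are invertible}\iff\tau_1[w],\dots,\tau_m[w]\ne0.\tag{3.5}$$

For a weight of level $2m+1$, we have $\varphi[w]=\varphi[xw]$, and the polynomial $P_m$ of $xw$ satisfies $\mathcal L[P_mw]=[x^m,\dots,x,1]=\tau_{m+1}[w]$. Thus, for regular $\mathcal L$, the potential is

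$$U[w]=\begin{cases}\omega^{-m}\,\tau_m[w]^{-1}\tau_m[xw],&\text{level }2m,\\ \omega^{-m}c(w)^{-1}\,\tau_m[xw]^{-1}\tau_{m+1}[w],&\text{level }2m+1.\end{cases}\tag{3.6}$$

### 3.2 A Favard-type theorem

Let $\mathcal L$ be regular and $\omega$-commutative. Every moment of $w$ lies in the range of (3.4) for both determinants in (3.6). The dependence on $p$ cancels in the ratio, and we obtain

$$U[w]\,\mu_p[w]=\begin{cases}\omega\,\mu_p[w]\,U[w],&w\text{ of even level},\\ \mu_p[w]\,U[w],&w\text{ of odd level}.\end{cases}\tag{3.7}$$

Fix $k,t$ and let $r<n$. Each moment of $w_r$ is a complex linear combination of the moments of $w_n$. Since the factor in (3.7) does not depend on $p$, conjugation by $U_n$ multiplies all these combinations by the same scalar, whatever the nodes are.

By (3.6), $U_r$ is homogeneous in the moments of $w_r$, of degree $0$ for even $r$ and degree $1$ for odd $r$. Hence $U_nU_r=\omega U_rU_n$ if $n$ is even, $r$ is odd and $r<n$. All other pairs commute.

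It follows that $y_i$ and $y_j$ commute when $i,j$ have the same parity. For odd $i$ and even $j$, we have $y_iy_j=\omega^\nu y_jy_i$, where

$$\nu=2\cdot\mathbf 1_{i>j}-\mathbf 1_{i>j-2}-\mathbf 1_{i>j+2}\quad(j\ge2),\qquad\nu=\mathbf 1_{i>0}-\mathbf 1_{i>2}\quad(j=0).$$

Thus $\nu=\pm1$ for $i=j\pm1$, and $\nu=0$ otherwise. So $(y_n^{k,t})_{n\ge0}$ is a Weyl chain for all $k,t$.

For the converse, we reconstruct a regular functional from $y_n=y_n^{0,0}$. For $n\ge2$ of parity $\varepsilon$, expand

$$\frac{x^\varepsilon\varphi[1/\Gamma_n]}{\Gamma_n}=\sum_{j=1}^n\frac{\xi_{n,j}}{\Gamma_j}.$$

By (2.7a), the $\xi_{n,j}$ are polynomials in $y_1,\dots,y_{n-1}$. By (2.2), the coefficient $\xi_{n,n}=(-\gamma_{n-1})^\varepsilon\varphi[1/\Gamma_n](-\gamma_{n-1})$ is nonzero. The definition of $y_0$ and orthogonality give

$$\mathcal L[1/\Gamma_1]=y_0/\gamma_0,\qquad\mathcal L[1/\Gamma_n]=-\xi_{n,n}^{-1}\sum_{j<n}\xi_{n,j}\,\mathcal L[1/\Gamma_j].\tag{3.8}$$

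The functions $1/\Gamma_n$, $n\geq 1$, form a basis of $V$. Hence (3.8) determines $\mathcal L$, and no commutation relation was used in deriving it.

We now construct the universal $\omega$-commutative functional. For nonzero $F\in\mathcal A_l$, let $\operatorname{lc}F\in\mathbb Z^l$ be the largest content in its expansion in nondecreasing words. The rewriting rule gives $\operatorname{lc}(FG)=\operatorname{lc}F+\operatorname{lc}G$, so $\mathcal A_l$ is a domain. It has polynomial growth, and such a domain is an Ore domain [12, Chapter 4]. The map $\operatorname{lc}$ extends to nonzero fractions. Clearing denominators shows that fractions with distinct values of $\operatorname{lc}$ are linearly independent.

The inclusion $V_l\subset V_{l+1}$ induces a homomorphism $\mathcal A_l\to\mathcal A_{l+1}$, $\mu_i\mapsto\mu_{i+1}+\gamma_l\mu_i$. It is injective, because the images of the basis words have distinct leading contents. Let $\mathbb F$ be the skew field of fractions of $\bigcup_l\mathcal A_l$. Define $\mathcal L^{\rm u}\colon V\to\mathbb F$ by $\mathcal L^{\rm u}[x^i/\Gamma_l]=\mu_i\in\mathcal A_l$. This functional is $\omega$-commutative.

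Let $w=p/\Gamma_l$ with $\deg p=d$. Then $\mu_i[w]$ is $\mu_{i+d}$ plus generators of lower index. In (3.3), only $x_1$ can reach the largest exponent, and only if it is chosen in every factor $x_1-\omega x_j$. Continuing with $x_2,x_3,\dots$, we find

$$\operatorname{lc}\tau_m[w]=\mathbf u_d+\mathbf u_{d+2}+\dots+\mathbf u_{d+2m-2},$$

where $\mathbf u_i$ is the content of $\mu_i$. In particular $\tau_m[w]\ne0$, so $\mathcal L^{\rm u}$ is regular by (3.5). Further, (3.6) gives

$$\operatorname{lc}U_n^{0,0}=\mathbf u_{l-1}-\mathbf u_{l-2}+\dots+(-1)^{n-1}\mathbf u_{l-n},\qquad1\le n\le l.$$

These vectors are independent. Hence the ordered Laurent monomials in the coefficients $y_n$ of $\mathcal L^{\rm u}$ are linearly independent. They span the quantum torus $\mathbb T$, the algebra generated by $y_0^{\pm1},y_1^{\pm1},\dots$ subject only to (1.1). By (3.8), $\mathbb F$ is the skew field of fractions of $\mathbb T$.

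It remains to specialize $\mathcal L^{\rm u}$. We use the standard fact that every ideal of a quantum torus is generated by central elements. To see this, note that an ideal splits along the joint eigenspaces of conjugation by the generators, and that each eigenspace is the centre times a monomial.

A Weyl chain in $\mathbb D$ defines a homomorphism $\theta\colon\mathbb T\to\mathbb D$. Suppose first that $\omega$ is not a root of unity. A monomial whose highest variable is $y_j$ does not commute with $y_{j+1}$, so the centre of $\mathbb T$ is $\mathbb C$. Thus $\theta$ is injective and extends to $\mathbb F$. Then $\theta\circ\mathcal L^{\rm u}$ is a regular $\omega$-commutative functional with the given coefficients. By (3.8), it is the only regular functional with these coefficients.

Suppose next that $\omega$ is a root of unity and that the Weyl chain comes from a regular functional $\mathcal L$. The torus $\mathbb T_l$ on $y_0,\dots,y_{l-1}$ is a finite module over its centre $Z$. Localize it at the prime ideal $\mathfrak p=Z\cap\ker\theta$, and call the result $\mathbb T_{\mathfrak p}$. Then $\theta$ extends to $\mathbb T_{\mathfrak p}$ with kernel $\mathfrak p\mathbb T_{\mathfrak p}$.

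This kernel lies in the Jacobson radical, by Nakayama's lemma. The quotient is a domain of finite dimension over a field, hence a skew field. Therefore every element with nonzero image is a unit. This applies to the $\xi_{n,n}$, $n\le l$, because $\mathcal L$ is regular. Now (3.8) shows that $\mathcal L^{\rm u}[V_l]\subset\mathbb T_{\mathfrak p}$ and that $\mathcal L=\theta\circ\mathcal L^{\rm u}$ on $V_l$. As $l$ is arbitrary, $\mathcal L$ is $\omega$-commutative. This completes the proof of the following theorem.

**Theorem 2.** *Let $\omega\in\mathbb C^\times$.*

1. *A regular functional is $\omega$-commutative if and only if $(y_n^{0,0})_{n\ge0}$ is a Weyl chain. In that case $(y_n^{k,t})_{n\ge0}$ is a Weyl chain for all $k,t$.*
2. *The generators of $\mathbb T$ are the coefficients $y_n^{0,0}$ of a unique regular functional with values in $\operatorname{Frac}\mathbb T$. It is $\omega$-commutative and is given by (3.8).*
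3. *If $\omega$ is not a root of unity, then $\mathcal L\mapsto(y^{0,0}_n)_{n\ge0}$ is a bijection from the regular $\omega$-commutative functionals with values in $\mathbb D$ to the Weyl chains in $\mathbb D$.*

### 3.3 The general solution of the quantum lattices

By the *quantum nd-mKdV lattice* we mean (2.10) with initial data

$$v_n^{0,0}f_{n-1}^{0,0}=y_n,\qquad n\ge1,\tag{3.9}$$

where the $y_n$ form a Weyl chain. Its *general solution* is the one whose initial data are the generators of $\mathbb T$. The generator $y_0$ is auxiliary. Under (2.11), the commutation relations become

$$q_ne_n=\omega\,e_nq_n,\qquad e_{n+1}q_n=\omega\,q_ne_{n+1},$$

and all other pairs among the $q_n,e_n$ commute. The chain (2.13) with these relations is the *quantum $\mathrm R_{\rm II}$ chain*.

By Theorems 1 and 2, the functional (3.8) produces a solution with initial data (3.9). All its factors $f_n$ are nonzero. Hence (3.9) and (2.10) determine the $v_n^{0,t}$ recursively, and the solution is unique. Put $\tau_m^{k,l,t}=\tau_m[w_l^{k,t}]$ and $\tau_0^{k,l,t}=1$. Substituting (3.6) into (2.6) gives our main result.

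**Theorem 3.** *Let $\omega\in\mathbb C^\times$, and let $\mathcal L$ be the functional (3.8) of the generators of $\mathbb T$. All the determinants below are nonzero, and*

$$v^{k,t}_{2n+1}=\omega^{-1}\big(\tau^{k,2n+2,t}_{n+1}\big)^{-1}\,\tau^{k+1,2n+1,t}_{n+1}\,\big(\tau^{k+1,2n-1,t+1}_n\big)^{-1}\,\tau^{k,2n,t+1}_n,\qquad n\ge0,$$

$$v^{k,t}_{2n}=\omega^{-1}s^{(t)}\gamma_{k+t+2n}\big(\tau^{k+1,2n,t}_n\big)^{-1}\,\tau^{k,2n+1,t}_{n+1}\,\big(\tau^{k,2n-1,t+1}_n\big)^{-1}\,\tau^{k+1,2n-2,t+1}_{n-1},\qquad n\ge1,$$

*solve (2.10). For $k=0$ this is the general solution of the quantum nd-mKdV lattice. The Miura transformation (2.11) gives the solution of the quantum $\mathrm R_{\rm II}$ chain with initial data $q_n^{0,0}=y_{2n+1}/\gamma_{2n}$ and $e_{n+1}^{0,0}=y_{2n+2}/\gamma_{2n+1}$.*

Time enters only through the moments. They obey the same linear dispersion relation as in the classical case:

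$$\mu_i[w_l^{k,t+1}]=\mu_{i+1}[w_{l+1}^{k,t}]+s^{(t)}\mu_i[w_{l+1}^{k,t}].$$

The boundary can also be removed. Let $(y_n)_{n\in\mathbb Z}$ generate a quantum torus with relations (1.1), and let $(a_n)_{n\in\mathbb Z}$ be nonzero parameters. The *flip at $n$* exchanges $a_{n-1}$ and $a_n$ and acts by

$$y_{n-1}\mapsto fy_{n-1},\qquad y_{n+1}\mapsto y_{n+1}f^{-1},\qquad f=(1+y_n/a_{n-1})(1+y_n/a_n)^{-1}.$$

Flipping alternately at all even and all odd sites defines the two-sided lattice. When the parameters alternate between two values, this is the evolution of [7] up to normalization.

Each value at a finite time depends on finitely many flips. After a shift of indices, we may assume that they all occur at sites $n\ge1$. Take $\gamma_j=a_j$ for $j\ge0$, and take the functional (3.8). Along a chain of weights with $w_0=1$ and $w_{n+1}=w_n/(x+a_n)$, exchanging $a_{n-1}$ and $a_n$ changes only $w_n$. By (2.5), it replaces $U[w_n]$ by $fU[w_n]$, which is exactly the flip. Induction on the number of flips gives the following.

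**Corollary 4.** *Suppose that a finite sequence of flips at sites $n\geq1$ takes the parameters $(a_j)$ to $(a_{\sigma(j)})$. Then the resulting variables are*

$$y^\sigma_0=U[w_1^\sigma],\qquad y^\sigma_n=U[w^\sigma_{n+1}]\,U[w^\sigma_{n-1}]^{-1}\quad(n\ge1),\qquad w_n^\sigma=\prod_{j=0}^{n-1}(x+a_{\sigma(j)})^{-1},$$

*with $U$ given by (3.6). In particular, quantum Hankel determinants give the general solution of the two-sided lattice at every site and time.*

### 3.4 The finite lattice

Let $\mathbb D$ be the skew field generated by commuting variables $\lambda_1,\dots,\lambda_N$ and commuting shift operators $T_1,\dots,T_N$ with $\lambda_jT_i=\omega^{\delta_{ij}}T_i\lambda_j$. Consider

$$\mathcal L[\rho]=\sum_{i=1}^N\rho(\lambda_i)M_i,\qquad M_i=\prod_{j\ne i}(\lambda_i-\lambda_j)^{-1}\,T_i .$$

In the difference of the two sides of (1.2), the terms with $M_i^2$ vanish, because $\lambda_iM_i=\omega M_i\lambda_i$. The other terms cancel in pairs, because

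$$(\lambda_i-\omega\lambda_j)M_iM_j=\frac{-\omega}{\lambda_i-\lambda_j}\prod_{r\ne i,j}\frac1{(\lambda_i-\lambda_r)(\lambda_j-\lambda_r)}\,T_iT_j$$

is antisymmetric in $i\neq j$. Thus $\mathcal L$ is $\omega$-commutative.

Expand (3.3) in products $M_{i_1}\cdots M_{i_m}$. If an index is repeated, its first two occurrences $r<r'$ make the factor $x_r-\omega x_{r'}$ vanish. For distinct indices, the cancellation just displayed occurs for each pair. Summing over the orderings of a subset $I\subset\{1,\dots,N\}$ by the Vandermonde identity, we obtain

$$\tau_m[w]=(-\omega)^{m(m-1)/2}\sum_{|I|=m}\ \prod_{i\in I}\frac{w(\lambda_i)}{\prod_{j\notin I}(\lambda_i-\lambda_j)}\ \prod_{i\in I}T_i .\tag{3.10}$$

This is nonzero for $m\le N$, so the matrices $H_m[w]$ with $m\le N$ are invertible. The derivations of (2.4), (2.5), (3.6) and (3.7) for weights of level at most $2N$ use only these matrices, and therefore remain valid.

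The polynomial $\prod_i(x-\lambda_i)$ satisfies (2.1) at level $2N$. Hence

$$\varphi_N^{k,t}(x)=\prod_{i=1}^N(x-\lambda_i),\qquad U^{k,t}_{2N}=\lambda_1\cdots\lambda_N\qquad\text{for all }k,t.$$

So $U'_{2N}=f_{2N}U_{2N}$ holds with $v_{2N}=0$, and (2.10) follows for $1\le n\le2N-1$.

As in Section 3.2, $y_0,\dots,y_{2N-1}$ form a Weyl chain. Let $\omega$ not be a root of unity. A monomial $\prod y_j^{d_j}$ in the torus on these generators is central only if $d_{j-1}=d_{j+1}$ for $0\le j<2N$, where $d_{-1}=d_{2N}=0$. This forces every $d_j$ to vanish. The torus is therefore simple, and the initial data satisfy no relation beyond (1.1). We conclude as follows.

**Theorem 5.** *The formulas of Theorem 3, with the difference operators (3.10), solve the quantum nd-mKdV lattice with boundary condition $v_0=v_{2N}=0$. If $\omega$ is not a root of unity, this is its general solution. The coefficients of $\varphi_N^{k,t}$ are commuting conserved quantities.*

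The $\lambda_i$ play the role of the generalized eigenvalues of the classical tridiagonal pencil. Theorem 5 expresses every local variable, at every time, through them and their conjugate shifts.

**Remark.** Up to normalization, (2.5) is the noncommutative Hirota equation of Bobenko and Suris [1]. Its nonautonomous form also appears in the work of Doliwa [4]. Doliwa has further related Toda-type lattices to noncommutative Hermite–Padé approximation [5] and to commutative multipoint interpolation [6]. Section 2 follows [13] and supplies the order of the factors.

Relations (3.1), the determinant (3.3) and the rule (3.4) are found in [2]. We gave an independent proof of (3.4) because we need it with finitely many moments and at every $\omega$. That paper also expresses the conserved quantities of the $Q$-system by quantum determinants, which corresponds to the polynomial $P_m$ of top degree. For monomial weights, the operators (3.10) are those of [3] up to normalization.

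The new points are Theorems 2, 3 and 5 and Corollary 4, which allow finite nodes. In [2], the determinants along a line of initial data form a quantum cluster, so they commute up to powers of $\omega$. This fails here for $\omega\neq1$, already for $\tau_1[1/\Gamma_2]=\mu_0$ and $\tau_1[1/\Gamma_1]=\mu_1+\gamma_1\mu_0$. Relation (3.7) for the ratios takes its place.

Local operators of the periodic lattice sine-Gordon model in cyclic representations were reconstructed from separated variables in [9]. Theorem 5 is a result of the same kind for open boundaries and $\omega$ not a root of unity.

## 4 Concluding remarks

We have shown that the direct connection of [13] holds over any skew field, and that the single identity (1.2) quantizes both lattices at once. The resulting quantum Hankel determinants solve the initial value problem with both nonautonomous parameter sequences.

Our statements are algebraic identities in skew fields. We have not studied the domains of the operators in Hilbert space representations, or whether the finite lattice converges to the $\lambda_i$ in any operator topology. Periodic boundary conditions are not covered, because a periodic sequence is not a Weyl chain in the sense of (1.1) when $\omega\neq1$. It would also be interesting to find an analogue of Corollary 4 for the higher-rank quantum geometric $R$-matrix of Inoue, Lam and Pylyavskyy [10].
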